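\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ex}{\operatorname{ex}}

\title{The generalized Tur\'an number of star forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every star forest $F$, every $s\ge3$ and every $n\ge|V(F)|$, we prove that the maximum number of $s$-cliques in an $n$-vertex $F$-free graph is attained by the disjoint union or the join of a clique and a graph of bounded degree, and we describe the structure of all extremal graphs. This extends a theorem of Wu and Yuan on vertex-disjoint paths of length two. We also prove a weighted Gan--Loh--Sudakov theorem, which determines exactly when the bounded-degree part of the join can always be taken to be a union of cliques.
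\end{abstract}

\section{Introduction}

Let $N(K_s,G)$ be the number of $s$-cliques in a graph $G$. The \emph{generalized Tur\'an number} $\ex(n,K_s,F)$ is the maximum of $N(K_s,G)$ over all $n$-vertex graphs $G$ that are \emph{$F$-free}, that is, have no subgraph isomorphic to $F$. The case $s=2$ is the classical Tur\'an problem. Zykov \cite{Zykov} solved the problem for complete graphs $F$, and Alon and Shikhelman \cite{AS} began its systematic study. Forbidden disjoint unions were investigated by Gerbner, Methuku and Vizer \cite{GMV}.

Let $S_d=K_{1,d}$, so that $S_1$ is an edge and $S_2$ is the three-vertex path $P_3$. A \emph{star forest} is a vertex-disjoint union of stars. The maximum number of edges is known for all $n$ when $F$ is $kS_1$ (Erd\H os and Gallai \cite{EG}), $kS_2$ (Yuan and Zhang \cite{YZ}), or more generally $kS_d$ (Li, Yin and Li \cite{LYL}). Lidick\'y, Liu and Palmer \cite{LLP} treated arbitrary star forests for large $n$.

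We write $G_1\cup G_2$ for the disjoint union and $G_1+G_2$ for the join of two graphs. Let $\mathcal D(m,d)$ be the family of $m$-vertex graphs with maximum degree at most $d-1$; these are the $S_d$-free graphs. For $m=ad+b$ with $0\le b<d$, put $L(m,d)=aK_d\cup K_b$ and
$$g_s(m,d,q)=N\bigl(K_s,K_q+L(m,d)\bigr)=a\binom{q+d}{s}+\binom{q+b}{s}-a\binom qs .$$
For $s\ge3$ even a single star is difficult. The answer was conjectured by Gan, Loh and Sudakov \cite{GLS} and proved by Chase \cite{Chase}; Chao and Dong \cite{CD} gave another proof.

\begin{theorem}\cite{Chase,GLS}\label{thm:GLS}
If $s\ge3$ and $H\in\mathcal D(m,d)$, then $N(K_s,H)\le g_s(m,d,0)$.
\end{theorem}

Wang \cite{Wang} determined $\ex(n,K_s,kS_1)$, and Liu and Yin \cite{LY} studied special cases of $\ex(n,K_s,kS_d)$. The value of $\ex(n,K_s,kP_3)$ was conjectured by Chen, Yang, Yuan and Zhang \cite{CYYZ}. After partial results of Gao, Li, Lu, Sun and Yuan \cite{GLLSY}, Wu and Yuan proved the conjecture.

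\begin{theorem}\cite{WY}\label{thm:WY}
For $n\ge3k$ and $s\ge3$,
$$\ex(n,K_s,kP_3)=\max\left\{\binom{3k-1}{s},\ g_s(n-k+1,2,k-1)\right\}.$$
For $s\le3k-1$, each extremal graph is $K_{3k-1}\cup H$ with $H\in\mathcal D(n-3k+1,2)$, or is a subgraph of $K_{k-1}+L(n-k+1,2)$.
\end{theorem}

We extend Theorem~\ref{thm:WY} to any number of stars of arbitrary, possibly different, sizes. Throughout the paper,
$$F=S_{d_1}\cup\dots\cup S_{d_k},\qquad d_1\ge\dots\ge d_k\ge1,\qquad f_j=\sum_{i=1}^j(d_i+1).$$
Put $d_{k+1}=0$ and $I(F)=\{j:1\le j\le k,\ d_j>d_{j+1}\}$. Each $j$ with $1\le j\le k$ gives two constructions:
\begin{enumerate}
\item[(A$_j$)] $K_{f_j-1}\cup H$, where $H\in\mathcal D(n-f_j+1,d_j)$;
\item[(B$_j$)] $K_{j-1}+H$, where $H\in\mathcal D(n-j+1,d_j)$.
\end{enumerate}
Both are $F$-free. Indeed, the $j$ largest stars of $F$ would all have to lie inside the clique in (A$_j$), and would all have to meet the clique in (B$_j$). Define
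$$\varphi_s(m,d,q)=\max\{N(K_s,K_q+H):H\in\mathcal D(m,d)\}.$$
By Theorem~\ref{thm:GLS}, for $s\ge 3$ the largest numbers of $s$-cliques in (A$_j$) and (B$_j$) are
$$\alpha_j=\binom{f_j-1}{s}+g_s(n-f_j+1,d_j,0),\qquad \beta_j=\varphi_s(n-j+1,d_j,j-1).$$
Our main result says that no other construction is needed.

\begin{theorem}\label{thm:main}
For every star forest $F$, every $n\ge f_k$ and every $s\ge3$,
$$\ex(n,K_s,F)=\max_{j\in I(F)}\max\{\alpha_j,\beta_j\}.$$
If $s\le f_k-1$, then for each extremal graph $G$ there is $j\in I(F)$ such that $G$ has the form \textup{(A$_j$)} or is a subgraph of a graph of the form \textup{(B$_j$)}.
\end{theorem}

The ranges $n<f_k$ and $s\ge f_k$ are trivial, and the assumption $s\ge3$ cannot be dropped. For $F=S_6\cup S_1$ and $n=11$, the graph $K_{5,6}$ is $F$-free and has $30$ edges, while the constructions above have at most $28$.

We next evaluate $\varphi_s$. For $d\le2$, every member of $\mathcal D(m,d)$ is a subgraph of $L(m,d)$, so $\varphi_s=g_s$. In particular, Theorem~\ref{thm:main} contains Theorem~\ref{thm:WY}. One might expect that $\varphi_s=g_s$ always holds. This is false, because the edges of $H$ also contribute to $N(K_s,K_q+H)$. We find the exact condition.

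\begin{theorem}\label{thm:weighted}
Let $s\ge3$, $d\ge2$ and $q\ge0$. Then $\varphi_s(m,d,q)=g_s(m,d,q)$ for every $m$ if and only if
\begin{equation}\label{eq:crit}
(d-1)\binom{q}{s-2}\le\binom{q+d-2}{s-2}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:equal}
Let $s\ge3$, $d\ge2$ and $k\ge1$. The formula
$$\ex(n,K_s,kS_d)=\max\left\{\binom{kd+k-1}{s}+g_s(n-kd-k+1,d,0),\ g_s(n-k+1,d,k-1)\right\}$$
holds for all $n\ge k(d+1)$ if and only if $(d-1)\binom{k-1}{s-2}\le\binom{k+d-3}{s-2}$.
\end{corollary}

The following theorem does not assume \eqref{eq:crit}.

\begin{theorem}\label{thm:beyond}
Let $s,d\ge3$, $q\ge0$ and $m=ad+b$, where $a\ge1$ and $0\le b<d$. Put $\eta=\max\{0,\binom q{s-2}-\binom q{s-3}\}$.
\begin{enumerate}
\item[(i)] We have $0\le\varphi_s(m,d,q)-g_s(m,d,q)\le\frac12b(d-b)\eta$.
\item[(ii)] The upper bound in \textup{(i)} is attained if $d=3$. It is also attained if $s=3$ and there is a triangle-free $b$-regular graph on $d+b$ vertices, as is the case whenever $d+b$ is even.
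\item[(iii)] If $m\ge d^3$, then $\varphi_s(m,d,q)=\varphi_s(m-d,d,q)+\binom{q+d}{s}-\binom qs$.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:main} gives a closed formula for all $n$ whenever $d_1\le3$, and whenever $k\le2s-4$ (for then $\eta=0$). For all other parameters, part (iii) reduces $\beta_j$ to a maximum over graphs with fewer than $d_j^3$ vertices, a bound independent of $n$, $k$ and $s$.

We do not obtain a closed form for $\varphi_s$ in every case. Such a form would include the maximum number of triangles in a regular graph of any given order and degree, a separate problem studied in \cite{CJK,CGLTY}. Indeed, let $s=3$ and $q\ge d^3$, let $m\ge d$, and let $m(d-1)$ be even. Some $(d-1)$-regular graph of order $m$ contains $(a-1)K_d$, and no member of $\mathcal D(m,d)$ has more than $(a+1)\binom d3$ triangles. Each edge of $H$ gives $q$ triangles meeting $K_q$, so the optimal graphs $H$ are exactly the $(d-1)$-regular graphs with the most triangles.

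Here is an outline of the proofs. After deleting a set of $q$ vertices from an $F$-free graph, we obtain a graph satisfying two degree bounds, and we count its cliques of every order by a charging argument. These two steps develop the critical-graph reduction and the triangle estimate of Wu and Yuan \cite{WY}. We then compare the result with a convex combination of $\alpha_j$ and $\beta_j$. Unlike the proof in \cite{WY}, this needs no Tur\'an theorem for edges. For Theorem~\ref{thm:weighted}, we combine the deletion of closed neighborhoods, due to Chase \cite{Chase} and Chao and Dong \cite{CD}, with Zykov-type symmetrization \cite{Zykov} inside a neighborhood. The special case $s=3$, $q=1$ reads $6N(K_3,H)+6e(H)+m\le ad^3+b^3$. A bound of this form is used in \cite[Lemma~3.2]{CGLTY}, and we claim no novelty for that case.

\section{Auxiliary lemmas for \texorpdfstring{$F$}{F}-free graphs}

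We write $e(G)$ for the number of edges, $\Delta(G)$ for the maximum degree, $N_X(v)$ for the set of neighbors of $v$ in $X$, and $N[v]$ for the closed neighborhood of $v$. For an integer $x\ge0$, we take $\binom xr=0$ unless $0\le r\le x$. Let $F[i,j]=S_{d_i}\cup\dots\cup S_{d_j}$, which has no vertices if $i>j$. We begin with the structural reduction.

\begin{lemma}\label{lem:reduction}
Let $G$ be $F$-free. There are integers $0\le q<j\le k$ and disjoint sets $W,A\subseteq V(G)$, with $|W|=q$ and $|A|=t=f_{j-1}-f_q$, such that $H=G-W$ satisfies
$$F[q+1,j-1]\subseteq H[A],\qquad \Delta(H-A)\le d_j-1,\qquad \Delta(H)\le t+d_j-1 .$$
\end{lemma}

\begin{proof}
Consider the triples $(q,j,W)$ such that $0\le q<j\le k$, $|W|=q$, and $G-W$ is $F[q+1,j]$-free. One such triple is $(0,k,\emptyset)$. Choose one with $j-q$ minimum. If $j-q=1$, take $A=\emptyset$.

Let $j-q\ge2$. By minimality, $H$ contains $F[q+1,j-1]$; let $A$ be the vertex set of a copy. Then $H-A$ is $S_{d_j}$-free. Now let $v\in V(H)$. By minimality again, $H-v$ contains a copy of $F[q+2,j]$, which has $t+d_j-d_{q+1}$ vertices. Since $H$ is $F[q+1,j]$-free, $v$ has at most $d_{q+1}-1$ neighbors in $H$ outside this copy. Hence $d_H(v)\le t+d_j-1$.
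\end{proof}

The two degree bounds suffice for the local count.

\begin{lemma}\label{lem:local}
Let $d\ge1$, let $H$ be a graph, and let $A\subseteq V(H)$ have size $t\ge2$. Suppose that $\Delta(H)\le t+d-1$ and $\Delta(H-A)\le d-1$. Let $X_r$ be the number of $r$-cliques meeting $A$, and let $M$ be the number of non-edges in $A$. Then
$$X_2\le\binom{t+d}{2}-\binom d2+M,\qquad X_r\le\binom{t+d}{r}-\binom dr\quad(r\ge3).$$
If equality holds for some $r$ with $3\le r\le t+d$, then $A$ lies in a component of $H$ isomorphic to $K_{t+d}$.
\end{lemma}

\begin{proof}
Put $R=V(H)\setminus A$. For $x\in A$, let $h(x)$ be the number of non-neighbors of $x$ in $A\setminus\{x\}$. Then $|N_R(x)|\le d+h(x)$. Thus $X_2\le\binom t2-M+td+2M$, which is the first bound.

Let $\mathcal Q_i$ be the set of $i$-cliques in $A$, put $M_i=\binom ti-|\mathcal Q_i|$, and let $h(Q)=\min_{x\in Q}h(x)$. Set $c_2=2$ and $c_i=1$ for $i\ge3$. We claim that
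\begin{equation}\label{eq:charge}
\sum_{Q\in\mathcal Q_i}h(Q)\le c_{i+1}M_{i+1}\qquad(i\ge1).
\end{equation}
For $i=1$ this is an equality. For $i\ge2$, count the triples $(Q,x,z)$ with $Q\in\mathcal Q_i$, $x\in Q$, $z\in A\setminus Q$ and $xz\notin E(H)$. There are at least $i\sum_Qh(Q)$ of them. The set $Q\cup\{z\}$ is not a clique, and all its non-edges contain $z$. If it has one non-edge, it arises from two triples. If it has more, then it determines $z$, so it arises from at most $i$ triples. This proves \eqref{eq:charge}.

Since $\Delta(H[R])\le d-1$, for $Y\subseteq R$ and $p\ge1$ we have
\begin{equation}\label{eq:outside}
N(K_p,H[Y])\le\frac{|Y|}{p}\binom{d-1}{p-1}=\frac{|Y|}{d}\binom dp .
\end{equation}
A clique $Q\in\mathcal Q_i$ has at most $d+h(Q)$ common neighbors in $R$. Classifying the $r$-cliques by their intersection with $A$ and using \eqref{eq:charge}, we obtain
\begin{align}
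X_r&\le|\mathcal Q_r|+\sum_{i=1}^{r-1}\sum_{Q\in\mathcal Q_i}\left(1+\frac{h(Q)}d\right)\binom d{r-i}\notag\\
&\le\binom{t+d}{r}-\binom dr-\sum_{i=2}^rM_i\left[\binom d{r-i}-\frac{c_i}{r-i+1}\binom{d-1}{r-i}\right].\label{eq:local}
\end{align}
For $r\ge3$ we have $c_i\le r-i+1$. So each bracket is nonnegative, and it is positive if $1\le r-i\le d$. The second bound follows.

Suppose that equality holds with $3\le r\le t+d$, and let $i=\min\{t,r-1\}$. Then $2\le i\le t$ and $1\le r-i\le d$, so \eqref{eq:local} gives $M_i=0$. Hence $A$ is a clique, and $|N_R(x)|\le d$ for all $x\in A$. Equality in the first line of \eqref{eq:local}, together with \eqref{eq:outside}, shows that every $i$-subset of $A$ has $d$ common neighbors in $R$. As $i\ge2$, all the sets $N_R(x)$ equal one $d$-set $Y$. The value of $X_r$ now shows that every $r$-subset of $A\cup Y$ meeting $A$ is a clique. Every pair of vertices of $Y$ lies in such a subset. Thus $A\cup Y$ is a clique, and it is a component because $\Delta(H)\le t+d-1$.
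\end{proof}

The last lemma of this section absorbs the error term $M$.

\begin{lemma}\label{lem:binomial}
Let $d,q\ge1$, $t\ge2$, $y\ge(d+1)q$, $3\le s\le q+t+d$ and $0\le M<\binom t2$ be integers. Put
$$X=\binom{q+t+d}{s}-\binom{q+d}{s}+M\binom q{s-2},\qquad
Z=\binom{y+t+d}{s}-\binom ds-y\binom{d-1}{s-1}.$$
Let $\kappa=2$ if $(s,d)=(3,1)$, and let $\kappa=1$ otherwise. Then
$$0\le X<\left(1-\Bigl(\frac{y}{y+t}\Bigr)^{\kappa}\right)Z .$$
\end{lemma}

\begin{proof}
Clearly $X\ge0$. First let $(s,d)=(3,1)$. Then
$$\frac{6X}{t}<t^2+3qt+3q^2-1+3q(t-1)<t^2+6qt+3q^2 .$$
On the other hand, $y\ge2q$ gives
$$\frac6t\left(1-\frac{y^2}{(y+t)^2}\right)Z=(t+2y)(t+y)-\frac{t+2y}{t+y}\ge t^2+6qt+8q^2-2,$$
and the assertion follows.

Now let $(s,d)\ne(3,1)$. For $i\ge1$ we have
$$\frac{t}{y+t}\binom{y+t}{i}=\frac ti\binom{y+t-1}{i-1}=\sum_{a+b=i}\frac ai\binom ta\binom yb .$$
Therefore Vandermonde's identity gives
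\begin{equation}\label{eq:expand}
\frac{t}{y+t}Z-X=\sum E(a,b,c)-\frac{ty}{y+t}\binom{d-1}{s-1}-M\binom q{s-2},
\end{equation}
where the sum is over $a\ge1$ and $b,c\ge0$ with $a+b+c=s$, and
$$E(a,b,c)=\binom ta\binom dc\left[\frac a{a+b}\binom yb-\binom qb\right].$$
A $y$-set contains $q$ disjoint $(d+1)$-sets, so $\binom yb\ge(d+1)^b\binom qb$. Also $a/(a+b)\ge1/(1+b)\ge2^{-b}$. Hence every $E(a,b,c)$ is nonnegative. Moreover,
$$E(1,1,s-2)\ge t\,\frac{d-1}{2}\binom d{s-2}\ge t\binom{d-1}{s-1},$$
which covers the first subtracted term in \eqref{eq:expand}. It remains to find a different summand that exceeds $M\binom q{s-2}$.

If $q\ge s-2$, then the inequality $(d+1)^{s-2}\ge s$ gives
$$E(2,s-2,0)\ge\binom t2\binom q{s-2}\left(\frac{2(d+1)^{s-2}}{s}-1\right)>M\binom q{s-2}.$$
If $q\le s-3$, take $b=q+1$. Then $2\le b\le y$ and $2\le s-b\le t+d$. Choose $1\le a\le t$ and $0\le c\le d$ with $a+c=s-b$. Then $E(a,b,c)>0=M\binom q{s-2}$.
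\end{proof}

\section{Proof of the main theorem}

Let $\gamma=\max_{1\le j\le k}\max\{\alpha_j,\beta_j\}$. The constructions give $\ex(n,K_s,F)\ge\gamma$. If $s\ge f_k$, then $F\subseteq K_s$, so $\ex(n,K_s,F)$ and all $\alpha_j,\beta_j$ are zero. Assume that $s\le f_k-1$, and let $G$ be any extremal graph. Then
\begin{equation}\label{eq:lower}
N(K_s,G)\ge\gamma\ge\alpha_k>0 .
\end{equation}
Take $q,j,W,A,t,H$ from Lemma~\ref{lem:reduction}, and put $d=d_j$. A clique of $G$ has at most $q+t+d$ vertices, so $s\le q+t+d$. We will use the relations
\begin{equation}\label{eq:increments}
g_s(m+d,d,0)=g_s(m,d,0)+\binom ds,\qquad g_s(m+1,d,0)\le g_s(m,d,0)+\binom{d-1}{s-1}.
\end{equation}

\subsection{The case \texorpdfstring{$0<q<j-1$}{0<q<j-1}}

We show that this case does not occur. Put $y=f_q$. Then $y\ge(d+1)q$, $t\ge2$, $y+t=f_{j-1}$ and $y+t+d=f_j-1$. Since $H[A]$ has an edge, the number $M$ of its non-edges is less than $\binom t2$. Let $X,Z,\kappa$ be as in Lemma~\ref{lem:binomial}. For $p\ge0$ define
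$$w(p)=N\bigl(K_s,K_p+(H-A)\bigr)=\sum_{i=0}^s\binom pi N(K_{s-i},H-A),$$
where $N(K_0,H-A)=1$. At most $w(q)$ of the $s$-cliques of $G$ avoid $A$. By Lemma~\ref{lem:local}, the equality $X_1=t$ and Vandermonde's identity, at most $\sum_{r\ge1}\binom q{s-r}X_r\le X$ of them meet $A$. Thus
\begin{equation}\label{eq:split}
N(K_s,G)\le w(q)+X .
\end{equation}

The graph $H-A$ has maximum degree at most $d-1$, and its order is
$$n-q-t=(n-f_j+1)+d+(y-q).$$
This is at most $n-j+1$, since $t\ge j-1-q$. Adding isolated vertices shows that $w(j-1)\le\beta_j$. By Theorem~\ref{thm:GLS} and \eqref{eq:increments},
$$w(0)\le g_s(n-f_j+1,d,0)+\binom ds+y\binom{d-1}{s-1}=\alpha_j-Z .$$

Put $\mu=(q/(j-1))^{\kappa}$. The stars of $F$ are listed in nonincreasing order of size, so $q/(j-1)\le f_q/f_{j-1}=y/(y+t)$. Lemma~\ref{lem:binomial} therefore gives $Z>0$ and $X<(1-\mu)Z$. Next, $\binom qi\le\mu\binom{j-1}{i}$ for all $i\ge\kappa$. If $\kappa=2$, then $s=3$ and $H-A$ has no edges, so the term $i=1$ in $w(p)$ vanishes. In both cases,
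$$w(q)\le(1-\mu)w(0)+\mu w(j-1).$$
Together with \eqref{eq:split}, this yields
$$N(K_s,G)<(1-\mu)\bigl(w(0)+Z\bigr)+\mu w(j-1)\le(1-\mu)\alpha_j+\mu\beta_j\le\gamma,$$
contrary to \eqref{eq:lower}.

\subsection{The cases \texorpdfstring{$q=j-1$ and $q=0$}{q=j-1 and q=0}}

If $q=j-1$, then $A=\emptyset$ and $H\in\mathcal D(n-j+1,d)$. So $G$ is a subgraph of a graph of the form (B$_j$), and $N(K_s,G)\le\beta_j$.

If $q=0<j-1$, then $G=H$, $t\ge2$ and $t+d=f_j-1$. By Lemma~\ref{lem:local}, Theorem~\ref{thm:GLS} and \eqref{eq:increments},
\begin{equation}\label{eq:qzero}
N(K_s,G)\le\binom{t+d}{s}-\binom ds+g_s(n-t,d,0)=\alpha_j .
\end{equation}
This proves that $\ex(n,K_s,F)=\gamma$.

\subsection{Characterization of the extremal graphs}

If $q=0<j-1$, then \eqref{eq:lower} forces equality in \eqref{eq:qzero}. Since $s\le t+d$, Lemma~\ref{lem:local} shows that $A$ lies in a component $K_{f_j-1}$. All other components lie in $H-A$, so $G$ has the form (A$_j$). Note that here $\alpha_j=\gamma$ and $s\le f_j-1$.

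It remains to discard the indices outside $I(F)$. Suppose that $d_i=d_{i+1}$. For any graph $H'$ and any $v\in V(H')$, we have $K_{i-1}+H'\subseteq K_i+(H'-v)$. So every graph of the form (B$_i$) is contained in one of the form (B$_{i+1}$), and $\beta_i\le\beta_{i+1}$. Also, by \eqref{eq:increments} and $f_i>d_i$,
$$\alpha_{i+1}-\alpha_i\ge(d_i+1)\left[\binom{f_i-1}{s-1}-\binom{d_i-1}{s-1}\right]\ge0,$$
and the last inequality is strict if $s\le f_i-1$. Hence $\gamma$ is attained at an index in $I(F)$. If $q=0<j-1$, then $j$ itself belongs to $I(F)$. If $q=j-1$, we may increase $j$ until it does. Theorem~\ref{thm:main} follows.\qed

\section{Cliques in the join construction}

Give each clique with $r\ge2$ vertices the weight $\omega_r=\binom q{s-r}$, and let $\Omega(H)=\sum_{r\ge2}\omega_rN(K_r,H)$. For an $m$-vertex graph $H$,
$$N(K_s,K_q+H)=\binom qs+m\binom q{s-1}+\Omega(H),$$
so we must maximize $\Omega$ on $\mathcal D(m,d)$. For integers $z\ge0$ put
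$$B(z)=\sum_{r\ge2}\omega_r\binom z{r-2}=\binom{q+z}{s-2},\qquad C(z)=\sum_{r\ge2}\omega_r\binom z{r-1}.$$
By Pascal's identity,
\begin{equation}\label{eq:differences}
\Omega(K_{z+1})-\Omega(K_z)=C(z),\qquad C(z+1)-C(z)=B(z).
\end{equation}
In particular, $C$ is nondecreasing and convex. With $D=d-1$, condition \eqref{eq:crit} reads $DB(0)\le B(D-1)$.

\subsection{Proof of Theorem~\ref{thm:weighted}}

Suppose first that \eqref{eq:crit} fails, so that $d\ge3$. Let $H_0\in\mathcal D(2d-2,d)$ consist of two copies of $K_{d-1}$ joined by a perfect matching. By \eqref{eq:differences},
$$\Omega(H_0)-\Omega(K_d\cup K_{d-2})=DB(0)-B(D-1)>0 .$$
Adding copies of $K_d$, we obtain
\begin{equation}\label{eq:failure}
\varphi_s(m,d,q)>g_s(m,d,q)\quad\text{for all $m\ge2d-2$ with $m\equiv-2\pmod d$.}
\end{equation}

Now assume \eqref{eq:crit}. If $q<s-2$, then $\omega_2=0$ and Theorem~\ref{thm:GLS} gives the result. So let $q\ge s-2$. For $0\le i<D$ put $\tau(i)=(D-i)B(i)>0$, and for $0\le c\le D$ put
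$$T(c)=\sum_{i=0}^{c-1}\tau(i)=\Omega(K_{c+1})+(D-c)C(c).$$
The second equality follows from \eqref{eq:differences}. Condition \eqref{eq:crit} says that $\tau(0)\le\tau(D-1)$, and it is used only in the next claim.

\begin{claim}\label{clm:super}
If $c,c'\ge1$ and $c+c'\le D$, then $T(c)+T(c')\le T(c+c')$.
\end{claim}

\begin{proof}
Let $q'=q-s+2\ge0$. For $1\le z\le D-1$ put
$$\rho(z)=\frac{\tau(z)}{\tau(z-1)}=\frac{D-z}{D-z+1}\cdot\frac{q+z}{q'+z}.$$
With $x=z(D-z)$, $u=q(q+D)$ and $u'=q'(q'+D)$, we have
$$\rho(z)\rho(D-z)=\frac{x(x+u)}{(x+D+1)(x+u')}.$$
This is at least $1$ if and only if $(u-u'-D-1)x\ge(D+1)u'$. Since $u'\ge0$, if this holds for some $x>0$, then it holds for all larger $x$.

For $0\le i\le(D-1)/2$,
$$\left(\frac{\tau(D-1-i)}{\tau(i)}\right)^2=\prod_{z=i+1}^{D-1-i}\rho(z)\rho(D-z).$$
Suppose that this product is less than $1$. Then one of its factors is less than $1$. So are all factors with $z\le i$ or $z\ge D-i$, as they have smaller $x$. The product over $1\le z\le D-1$ is then less than $1$, which contradicts $\tau(0)\le\tau(D-1)$. Hence $\tau(i)\le\tau(D-1-i)$.

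Since $\rho$ is decreasing, $\tau$ is unimodal. It follows that $\tau(i)\le\tau(i')$ whenever $i\le i'\le D-1-i$. Taking $c\le c'$, we conclude that
$$T(c+c')-T(c')=\sum_{i=0}^{c-1}\tau(c+c'-1-i)\ge\sum_{i=0}^{c-1}\tau(i)=T(c),$$
as required.
\end{proof}

For a graph $J$, which will be the neighborhood of a vertex, define
$$P(J)=\sum_Q\omega_{|Q|+1},\qquad
\Psi(J)=\sum_Q\omega_{|Q|+1}\Biggl(1+\sum_{u\in V(J)\setminus Q}\frac1{1+|N_Q(u)|}\Biggr),$$
where $Q$ ranges over the nonempty cliques of $J$.

\begin{claim}\label{clm:sym}
If $J$ has $y\le D$ vertices, then $\Psi(J)+(D-y)P(J)\le T(y)$.
\end{claim}

\begin{proof}
Denote the left side by $\Theta(J)$. Grouping the pairs $(Q,u)$ according to $U=Q\cup\{u\}$ gives
$$\Theta(J)=(D-y+1)P(J)+\sum_{U\subseteq V(J),\ |U|\ge2}\omega_{|U|}\,\nu(J[U]),$$
where $\nu(J[U])$ is the sum of $1/(1+|N_U(u)|)$ over all $u\in U$ for which $U\setminus\{u\}$ is a clique. Let $|U|=r$. Then $\nu(J[U])=0$ unless some vertex belongs to all non-edges in $U$. If such a vertex exists and there are $h$ non-edges, then $\nu(J[U])=\nu_h$, where
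$$\nu_0=1,\qquad\nu_1=\frac2{r-1},\qquad\nu_h=\frac1{r-h}\quad(2\le h\le r-1).$$
We have $\nu_{h-1}+\nu_{h+1}\ge2\nu_h$ for $1\le h\le r-2$. For $h=1$ this is equivalent to $(r-3)^2\ge0$. For $h\ge2$ it follows from the convexity of $1/x$ and from $\nu_1\ge1/(r-1)$.

Call two vertices \emph{twins} if they have the same closed neighborhood. Let $z_1z_2$ be an edge of $J$. Obtain $J_1$ by changing the edges at $z_2$ so that it becomes a twin of $z_1$, and define $J_2$ symmetrically. We show that
\begin{equation}\label{eq:sym}
\Theta(J_1)+\Theta(J_2)\ge2\Theta(J).
\end{equation}
The vertex sets containing at most one of $z_1,z_2$ make the same total contribution to both sides. A clique of $J$ containing both remains a clique in $J_1$ and $J_2$. So it suffices to prove that $\nu(J_1[U])+\nu(J_2[U])\ge2\nu(J[U])$ when $z_1,z_2\in U$.

We may assume that $z_1,z_2$ are not twins in $J[U]$, and that $\nu(J[U])=\nu_h$ with $h\ge1$. Suppose that some $u\in U\setminus\{z_1,z_2\}$ belongs to all non-edges in $U$. Then $u$ is adjacent to exactly one of $z_1,z_2$, so the two new values are $\nu_{h-1}$ and $\nu_{h+1}$, which suffices. Otherwise $h\ge2$ and all non-edges in $U$ contain, say, $z_1$. As $z_1z_2$ is an edge, $h\le r-2$ and $\nu_h\le1/2$. Since $J_2[U]$ is complete, $\nu(J_2[U])=1$. This proves \eqref{eq:sym}.

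Among the $y$-vertex graphs maximizing $\Theta$, choose $J$ with the most pairs of twins. Suppose that $z_1,z_2$ are adjacent but are not twins, where the twin class of $z_1$ is at least as large as that of $z_2$. By \eqref{eq:sym}, $J_1$ also maximizes $\Theta$. Twin pairs avoiding $z_2$ remain twin pairs in $J_1$, and $z_2$ has more twins than before, a contradiction. Thus $J$ is a disjoint union of cliques. The cliques $Q$ in a component of order $c$ contribute
$$\sum_{r\ge2}\omega_r\binom c{r-1}\left(1+\frac{c-r+1}{r}+(y-c)+(D-y)\right)=\Omega(K_{c+1})+(D-c)C(c)=T(c)$$
to $\Theta(J)$. Claim~\ref{clm:super} now gives $\Theta(J)\le T(y)$.
\end{proof}

Put $\Lambda(m)=\Omega(L(m,d))$. We prove by induction on $m$ that $\Omega(H)\le\Lambda(m)$ for all $H\in\mathcal D(m,d)$. This is clear for $m\le d$. Let $m>d$, and for this induction write $m=ad+b$ with $a\ge1$ and $1\le b\le d$. Then $\Lambda(m)-\Lambda(m-1)=C(b-1)$.

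Let $J_v$ be the graph induced by the neighbors of $v$, so that $P(J_v)$ is the total weight of the cliques containing $v$. If $P(J_v)\le C(b-1)$ for some $v$, we delete $v$ and apply induction. So assume that $P(J_v)>C(b-1)$ for all $v$. As $P(J_v)\le C(d_H(v))$, all degrees are at least $b$.

Let $\Omega_u$ be the total weight of the cliques meeting $N[u]$. We claim that
\begin{equation}\label{eq:average}
\sum_{u\in V(H)}\Omega_u=\sum_{v\in V(H)}\Psi(J_v).
\end{equation}
Consider a pair $(K,u)$, where $K$ is a clique with $|K|\ge2$ that meets $N[u]$. If $u\in K$, give the weight of $K$ to $u$. Otherwise divide it equally among the neighbors of $u$ in $K$. Each vertex $v$ receives exactly $\Psi(J_v)$, with $Q=K\setminus\{v\}$. This proves \eqref{eq:average}.

Choose $v$ with $\Omega_v\le\Psi(J_v)$, and put $y=d_H(v)$ and $p=D-y$. By Claim~\ref{clm:sym},
$$\Omega_v\le T(y)-pP(J_v)\le\Omega(K_{y+1})+p\bigl(C(y)-C(b-1)\bigr).$$
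We have $m-y-1=(a-1)d+(b+p)$, and $b+p\le D$ because $y\ge b$. Hence, by \eqref{eq:differences} and the convexity of $C$,
\begin{align*}
\Lambda(m)-\Lambda(m-y-1)&=\Omega(K_d)+\Omega(K_b)-\Omega(K_{b+p})\\
&=\Omega(K_{y+1})+\sum_{i=1}^p\bigl(C(y+i)-C(b-1+i)\bigr)\ge\Omega_v .
\end{align*}
By induction, $\Omega(H)=\Omega(H-N[v])+\Omega_v\le\Lambda(m)$. This proves Theorem~\ref{thm:weighted}.\qed

\subsection{Proofs of Corollary~\ref{cor:equal} and Theorem~\ref{thm:beyond}}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
Here $I(F)=\{k\}$. Put $q=k-1$. If \eqref{eq:crit} holds, apply Theorems~\ref{thm:main} and~\ref{thm:weighted}. If it fails, then $\binom q{s-2}>0$, and so $\binom{q+d}s-\binom qs>\binom ds$. Comparing the rates of growth in $n$ gives $g_s(n-q,d,q)>\alpha_k$ for all large $n$. By \eqref{eq:failure}, the formula then fails for all large $n$ with $n-q\equiv-2\pmod d$.
\end{proof}

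\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Write $L=L(m,d)$ and $\theta=\min\{\omega_2,\omega_3\}$.

(i) The lower bound is immediate. For $H\in\mathcal D(m,d)$,
\begin{equation}\label{eq:decomp}
\Omega(H)=\eta\,e(H)+\theta\bigl(e(H)+N(K_3,H)\bigr)+(\omega_3-\theta)N(K_3,H)+\sum_{r\ge4}\omega_rN(K_r,H).
\end{equation}
The graph $L$ maximizes $e(H)+N(K_3,H)$, by Theorem~\ref{thm:weighted} with $s=3$ and $q=1$. It maximizes the later terms by Theorem~\ref{thm:GLS}. Finally, $e(H)\le m(d-1)/2=e(L)+b(d-b)/2$. The upper bound follows.

(ii) We may assume that $b>0$ and $\eta>0$, so $\theta=\omega_3$. Since $s=3$ or $d=3$, only the first two terms of \eqref{eq:decomp} remain. Let $\Gamma$ be a triangle-free $b$-regular graph on $d+b$ vertices. If $d+b$ is even, a bipartite one exists. If $d=3$, we take $2K_2$ or the $5$-cycle. Following \cite{CJK}, let $H=(a-1)K_d\cup\overline\Gamma$, where $\overline\Gamma$ is the complement of $\Gamma$. This graph is $(d-1)$-regular, so $e(H)=e(L)+b(d-b)/2$. Exactly $\frac12(d+b)b(d-1)$ triples of vertices of $\Gamma$ contain both an edge and a non-edge. Therefore
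$$e(\overline\Gamma)+N(K_3,\overline\Gamma)=\binom{d+b}3-\frac{(d+b)(d-1)(b-1)}2=\binom{d+1}3+\binom{b+1}3 .$$
Thus $e(H)+N(K_3,H)=e(L)+N(K_3,L)$, and the upper bound is attained.

(iii) It suffices to show that some graph maximizing $\Omega$ on $\mathcal D(m,d)$ has a component $K_d$. Let $H$ be a maximizer without such a component. Then every neighborhood in $H$ induces a subgraph of $K_{d-1}$ minus an edge. For $r\ge3$ we have $\binom{d-1}2\binom{d-3}{r-3}\ge\binom{d-1}{r-1}$. Since $m\ge d^3\ge2d\binom{d-1}2$, it follows that
$$N(K_r,H)\le\frac mr\left[\binom{d-1}{r-1}-\binom{d-3}{r-3}\right]\le\frac{m-2d}{r}\binom{d-1}{r-1}\le(a-1)\binom dr .$$
Let $H_1$ be a graph on $d+b$ vertices in which all degrees are $d-1$, except possibly for one vertex of degree $d-2$. Then $(a-1)K_d\cup H_1$ has $\lfloor m(d-1)/2\rfloor\ge e(H)$ edges, and it has at least $N(K_r,H)$ cliques of each order $r\ge3$. So it is also a maximizer, and it has a component $K_d$ because $a\ge2$.
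\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AS} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{CJK} S. Cambie, R. de Joannis de Verclos and R. J. Kang, Regular Tur\'an numbers and some Gan--Loh--Sudakov-type problems, \emph{J. Graph Theory} 102 (2023), 67--85.

\bibitem{CD} T.-W. Chao and Z. Dong, A simple proof of the Gan--Loh--Sudakov conjecture, arXiv:2201.05181.

\bibitem{Chase} Z. Chase, The maximum number of triangles in a graph of given maximum degree, \emph{Adv. Comb.} (2020), Paper No. 10.

\bibitem{CGLTY} Y.-H. Chen, S.-C. Gong, C. Lu, Z. Tu and L.-T. Yuan, The maximum number of triangles in regular graphs, arXiv:2610.39461.

\bibitem{CYYZ} Y.-H. Chen, J.-B. Yang, L.-T. Yuan and P. Zhang, Exact generalized Tur\'an numbers for even linear forests, \emph{Discrete Math.} 347 (2024), 113974.

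\bibitem{EG} P. Erd\H os and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{GLS} W. Gan, P.-S. Loh and B. Sudakov, Maximizing the number of independent sets of a fixed size, \emph{Combin. Probab. Comput.} 24 (2015), 521--527.

\bibitem{GLLSY} Z. Gao, P. Li, C. Lu, R. Sun and L.-T. Yuan, The maximum number of cliques in disjoint copies of graphs, arXiv:2503.07072.

\bibitem{GMV} D. Gerbner, A. Methuku and M. Vizer, Generalized Tur\'an problems for disjoint copies of graphs, \emph{Discrete Math.} 342 (2019), 3130--3141.

\bibitem{LYL} S.-S. Li, J.-H. Yin and J.-Y. Li, The Tur\'an number of $k\cdot S_\ell$, \emph{Discrete Math.} 345 (2022).

\bibitem{LLP} B. Lidick\'y, H. Liu and C. Palmer, On the Tur\'an number of forests, \emph{Electron. J. Combin.} 20(2) (2013), P62.

\bibitem{LY} Y.-J. Liu and J.-H. Yin, On the generalized Tur\'an number of star forests, \emph{Discrete Appl. Math.} (2025).

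\bibitem{Wang} J. Wang, The shifting method and generalized Tur\'an number of matchings, \emph{European J. Combin.} 85 (2020), 103057.

\bibitem{WY} Q. Wu and L.-T. Yuan, Exact generalized Tur\'an number of vertex-disjoint paths of length two, arXiv:2607.18122.

\bibitem{YZ} L.-T. Yuan and X.-D. Zhang, The Tur\'an number of disjoint copies of paths, \emph{Discrete Math.} 340 (2017), 132--139.

\bibitem{Zykov} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
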